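\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Vol}{Vol}

\title[Energy functionals of arbitrary order]{Energy functionals of arbitrary order: Euler-Lagrange equations and critical points without symmetry}
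\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branding, Montaldo, Oniciuc and Ratto found the small hyperspheres and Clifford tori which are critical for the Eells-Sampson energy $E_r^{ES}$, and derived its Euler-Lagrange equations for $r=4$. We extend their classification to all sums of eigenmaps into spheres, in any codimension. We obtain the Euler-Lagrange equations for every $r$ and every target, and deduce that for each $r\geq4$ there are compact hypersurfaces which are critical for $E_r^{ES}$ but not for the $r$-energy $E_r$, and conversely. Next, we construct analogues of the small hypersphere without using symmetry. If $M$ and $N$ are compact, the first eigenvalue of $M$ is multiple, and $N$ has one plane of positive curvature, then proper $r$-harmonic maps $M\to N$ of size $r^{-1/2}$ exist for all large $r$. At this size and energy both hypotheses are necessary. Finally, for every $r\geq3$ we find proper $ES-r$-harmonic closed curves in compact manifolds of negative curvature.
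\end{abstract}

\maketitle

\section{Introduction}

A smooth map $\varphi:(M^m,g)\to(N,h)$ is called \emph{harmonic} when it makes the energy $\frac12\int_M|d\varphi|^2\,dV$ stationary, that is, when its \emph{tension field} $\tau=-d^*d\varphi$ vanishes. There are two intrinsic versions of this energy of order $r\geq2$. Throughout the paper $M$ is connected, manifolds have no boundary, and
\[
k=r-2,\qquad D=d+d^*,
\]
where $D$ acts on forms of all degrees with values in $\varphi^{-1}TN$. We write $\oD=d^*d$ for the rough Laplacian on sections and $\Delta=d^*d$ on functions. The curvature of $N$ is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

The first version is due to Eells and Sampson \cite{ES} (see also \cite{EL}):
\begin{equation}\label{ES}
E_r^{ES}(\varphi)=\frac12\int_M|(d+d^*)^r\varphi|^2\,dV=\frac12\int_M|D^k\tau|^2\,dV.
\end{equation}
The second one, $E_r$, has $|\oD^{k/2}\tau|^2$ in place of $|D^k\tau|^2$ if $k$ is even, and $|d\oD^{(k-1)/2}\tau|^2$ if $k$ is odd. Their critical points under compactly supported variations are the \emph{$ES-r$-harmonic} and the \emph{$r$-harmonic} maps. Those which are not harmonic are called \emph{proper}. The two functionals agree if $r\leq3$ or $m=1$, but not in general, since $d^2$ is the curvature of $\varphi^{-1}TN$.

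Let $\{e_i\}$ be a local orthonormal frame on $M$ and let $JV=\oD V-\sum_iR(V,d\varphi(e_i))d\varphi(e_i)$ be the Jacobi operator. By work of Wang \cite{Wang} and Maeta \cite{Maeta}, $\varphi$ is $r$-harmonic exactly when
\begin{equation}\label{tau-r}
\tau_r(\varphi)=J\oD^k\tau+\sum_{a+b=k-1}\sum_iR\big(\oD^a\tau,\nabla_{e_i}\oD^b\tau\big)d\varphi(e_i)
\end{equation}
vanishes. For $E_r^{ES}$, Branding, Montaldo, Oniciuc and Ratto \cite{BMOR} computed the equations in the case $r=4$. They also proved the following theorem, whose version for $E_r$ is in \cite{MR1}.

\begin{theorem}[\cite{BMOR}]\label{old}
The hypersphere $\s^m(R)\subset\s^{m+1}$ is proper $ES-r$-harmonic if and only if $R^2=1/r$. A nonminimal torus $\s^p(R_1)\times\s^q(R_2)\subset\s^{p+q+1}$ is $ES-r$-harmonic if and only if $t=R_1^2$ is a root of
\begin{equation}\label{P}
P(t)=r(p+q)t^3+[q-p-r(q+2p)]t^2+(r+2)pt-p.
\end{equation}
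\end{theorem}

Montaldo, Oniciuc and Ratto \cite{MOR} extended this to hypersurfaces of space forms whose shape operator has constant trace and norm. Further $r$-harmonic examples come from cohomogeneity one actions \cite{BAS} and from eigenmaps \cite{BS}. The Euler-Lagrange equations of $E_r^{ES}$ for general $r$ are still described as a difficult problem in the recent paper \cite{MRS}, which treats the rotationally symmetric Lagrangian for $r=5$.

In Section~\ref{spheres} we extend Theorem~\ref{old} to arbitrary codimension. The result covers products of any number of spheres, helices, isoparametric submanifolds and equivariant maps of compact symmetric spaces. In Section~\ref{EL} we compute the Euler-Lagrange equations of $E_r^{ES}$ for all $r$, and we show that the two notions of critical point differ on compact hypersurfaces for every $r\geq4$.

Section~\ref{large} contains the main existence theorem. The radius $1/\sqrt r$ in Theorem~\ref{old} tends to zero, so one may expect that for large $r$ only the curvature of the target at one point matters. We prove this for $E_r$. In particular, \emph{every compact manifold with a plane of positive curvature receives a proper $r$-harmonic map from $\s^m$, and contains an embedded closed proper $ES-r$-harmonic curve, for all large $r$}. Section~\ref{negative} shows that, when $r\geq3$, proper critical points on compact domains also occur in negative curvature.

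We close by stating the limits of these results. The construction of Section~\ref{large} needs $r$ large, in terms of $M$ and $N$, and its maps need not be isometric. For $m\geq2$ it concerns $E_r$ only, and Proposition~\ref{obstruction} shows that the same statement for $E_r^{ES}$ is false in general. We do not decide whether the two notions agree for all submanifolds of round spheres when $r\geq5$.

\section{Sums of eigenmaps and existence results in spheres}\label{spheres}

\begin{definition}
A map $\varphi:M\to\s^n\subset\R^{n+1}$ is a \emph{sum of $\ell$ eigenmaps} if $\varphi=\varphi_1+\dots+\varphi_\ell$ for nonzero maps $\varphi_i:M\to\R^{n+1}$ such that
\[
\Delta\varphi_i=\lambda_i\varphi_i,\qquad\langle\varphi_i,d\varphi_j\rangle=0\qquad(1\leq i,j\leq\ell),
\]
where the constants $\lambda_i$ are distinct.
\end{definition}

The second condition makes each $\langle\varphi_i,\varphi_j\rangle$ constant. Its divergence gives $\langle d\varphi_i,d\varphi_j\rangle=\lambda_j\langle\varphi_i,\varphi_j\rangle$, so the $\varphi_i$ are pointwise orthogonal.

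\begin{theorem}\label{eigen}
Let $r\geq2$ and let $\varphi$ be a sum of $\ell$ eigenmaps. The following are equivalent:
\begin{itemize}
\item[(a)] $\varphi$ is proper $ES-r$-harmonic;
\item[(b)] $\varphi$ is proper $r$-harmonic;
\item[(c)] $\ell=2$, and $t=|\varphi_1|^2$ satisfies
\begin{equation}\label{two}
(1-2t)\big((1-t)\lambda_1+t\lambda_2\big)=(r-2)\,t(1-t)(\lambda_1-\lambda_2).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
The real span $\cV$ of the $\varphi_i$ is a Euclidean space under the pointwise scalar product. Let $\cV_0$ be the orthogonal complement of $\varphi$ in $\cV$. Each $v\in\cV_0$ is a section of $\varphi^{-1}T\s^n$ orthogonal to the image of $d\varphi$. Hence
\[
\nabla v=dv,\qquad R(d\varphi(e_i),d\varphi(e_j))v=0,\qquad\oD v=\Delta v-\langle\Delta v,\varphi\rangle\varphi.
\]
Thus $\oD$ restricts to a symmetric endomorphism $L$ of $\cV_0$. Moreover $\nu=|d\varphi|^2$ is constant and $\tau=\nu\varphi-\Delta\varphi\in\cV_0$. It follows that $d^2\oD^a\tau=0$ for all $a$. This gives the equivalence of (a) and (b), by the criterion of \cite{MOR} which is reproved in Remark~\ref{compare}.

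We have $\langle Lv,v\rangle=|dv|^2$. A nonzero constant element of $\cV$ is a multiple of a $\varphi_i$ with $\lambda_i=0$, so it is not orthogonal to $\varphi$. Therefore $L$ is positive definite. Since the $\lambda_i$ are distinct, the maps $\Delta^a\varphi$ span $\cV$. The span of $\varphi,\tau,L\tau,L^2\tau,\dots$ is $\Delta$-invariant, so the $L^a\tau$ span $\cV_0$. Consequently $L$ has $\ell-1$ distinct positive eigenvalues, and $\tau$ has a nonzero component in each eigenspace. In particular, $\tau\neq0$ if and only if $\ell\geq2$.

For $v,w\in\cV_0$,
\[
\sum_iR(v,\nabla_{e_i}w)d\varphi(e_i)=\sum_i\langle\nabla_{e_i}w,d\varphi(e_i)\rangle v=-\langle w,\tau\rangle v.
\]
So \eqref{tau-r} becomes $\tau_r(\varphi)=G(L)\tau$, where
\[
G(y)=y^{k+1}-\nu y^k-\sum_{b=0}^{k-1}\langle L^b\tau,\tau\rangle\,y^{k-1-b}.
\]
The function $G(y)/y^k$ is strictly increasing for $y>0$, so $G$ has at most one positive root. Hence (b) holds if and only if $\ell=2$ and the eigenvalue $\mu$ of $L$ is a root of $G$. The last condition reads $\mu(\mu-\nu)=k|\tau|^2$. For $\ell=2$ we have
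\[
\nu=t\lambda_1+(1-t)\lambda_2,\qquad\mu=\lambda_1+\lambda_2-\nu,\qquad|\tau|^2=t(1-t)(\lambda_1-\lambda_2)^2,
\]
and division by $\lambda_1-\lambda_2$ gives \eqref{two}.
\end{proof}

In the next statement a factor of dimension zero stands for a single point.

\begin{corollary}
Let $\sum_jR_j^2=1$. The product $\prod_j\s^{p_j}(R_j)$ is a proper $ES-r$-harmonic submanifold of the unit sphere if and only if the numbers $p_j/R_j^2$ take exactly two values and $P(t)=0$. Here $P$ is the polynomial \eqref{P}, $t$ and $p$ are the sums of the $R_j^2$ and of the $p_j$ belonging to the first value, and $q$ is the sum of the other $p_j$.
\end{corollary}

\begin{proof}
Group the factors according to the eigenvalue $p_j/R_j^2$. If there are two groups, then $\lambda_1=p/t$ and $\lambda_2=q/(1-t)$, and \eqref{two} multiplied by $t(1-t)$ is $P(t)=0$.
\end{proof}

Theorem~\ref{old} is the case of two factors, since $P(t)=p(rt-1)(t-1)^2$ when $q=0$.

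\begin{example}
Theorem~\ref{eigen} also applies to the following classes.

(i) Let $M=G/K$ be a compact normal homogeneous space, for instance a flat torus or a compact symmetric space, and let $\varphi$ be equivariant for an orthogonal representation of $G$. The eigenspaces of the Casimir operator decompose $\varphi$ as a sum of eigenmaps.

(ii) Let $M$ be an isoparametric submanifold of $\s^n$. Its parallel normal fields in $\R^{n+1}$ include $\varphi$ and satisfy $\langle\xi,d\xi'\rangle=0$. By the Codazzi equation $\Delta\xi$ is normal, and $\langle\Delta\xi,\xi'\rangle=\trace(A_\xi A_{\xi'})$ is constant. So $\Delta$ acts symmetrically on these fields, and $\varphi$ is a sum of eigenmaps.

(iii) A helix in $\s^n$ is an orbit $e^{s\Omega}v$ with $\Omega$ skew, and we decompose it by the eigenspaces of $\Omega^2$. Thus a unit speed helix is proper $r$-harmonic if and only if it has exactly two frequencies $a>b\geq0$ and
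\[
(a^2+b^2-1)(a^2+b^2-2)=(r-2)(a^2-1)(1-b^2).
\]
For $r=3$ this is Branding's classification \cite{Br}. Related nonexistence results are in \cite{MR2}.
\end{example}

\section{The Euler-Lagrange equations for $E_r^{ES}(\varphi)$ and an application to hypersurfaces}\label{EL}

We do not split $D^k\tau$ into its homogeneous parts. We use instead the standard description of $D$ as a Dirac operator (see \cite{LM}):
\[
D=\sum_ie_i\cdot\nabla_{e_i},\qquad X\cdot\omega=X^\flat\wedge\omega-\iota_X\omega.
\]
Write a form with values in $\varphi^{-1}TN$ as $\alpha=\sum_Ie^I\otimes\alpha_I$, where $I$ runs over the increasing multi-indices of all lengths. We denote its part of degree zero by $[\alpha]_0$ and set
\[
\mathcal R(\alpha,\beta)=\sum_IR(\alpha_I,\beta_I).
\]
This endomorphism of $\varphi^{-1}TN$ does not depend on the frame.

\begin{theorem}\label{main-EL}
Let $r\geq2$ and let $\varphi_t:M\to N$ be a compactly supported variation of $\varphi$, with variation field $V$. Then
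\[
\frac{d}{dt}E_r^{ES}(\varphi_t)\Big|_{t=0}=-\int_M\langle\tau_r^{ES}(\varphi),V\rangle\,dV,
\]
where
\begin{equation}\label{tau-ES}
\tau_r^{ES}(\varphi)=J\big([D^{2r-4}\tau]_0\big)+\sum_{a=0}^{r-3}\sum_{i=1}^m\mathcal R\big(e_i\cdot D^a\tau,\,D^{2r-5-a}\tau\big)\,d\varphi(e_i).
\end{equation}
\end{theorem}

\begin{proof}
Let $\nabla_t$ be the covariant derivative along the variation. It commutes with the products $e_i\cdot$, because $g$ is fixed. At $t=0$ we therefore have
\[
\nabla_t\tau=-JV,\qquad\dot D:=[\nabla_t,D]=\sum_ie_i\cdot R(V,d\varphi(e_i)),
\]
and so
\[
\nabla_t(D^k\tau)=-D^kJV+\sum_{a=0}^{k-1}D^{k-1-a}\dot DD^a\tau.
\]
We pair this with $D^k\tau$. As $D$ is formally self-adjoint,
\begin{equation}\label{variation}
\frac{d}{dt}E_r^{ES}(\varphi_t)\Big|_{t=0}=\int_M\Big(-\langle JV,D^{2k}\tau\rangle+\sum_{a=0}^{k-1}\langle\dot DD^a\tau,D^{2k-1-a}\tau\rangle\Big)dV.
\end{equation}
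In the first term only $[D^{2k}\tau]_0$ contributes, and $J$ is formally self-adjoint. In the other terms we apply the identity $\langle R(V,Y)\alpha_I,\beta_I\rangle=-\langle R(\alpha_I,\beta_I)Y,V\rangle$ with $Y=d\varphi(e_i)$, $\alpha=e_i\cdot D^a\tau$ and $\beta=D^{2k-1-a}\tau$. This gives \eqref{tau-ES}.
\end{proof}

\begin{remark}\label{compare}
If $D$ is replaced by its compression to the forms of degree at most one, the same proof gives \eqref{tau-r}. Suppose that $d^2\oD^a\tau=0$ for $0\leq a\leq r-4$. Then this replacement changes no term of \eqref{tau-ES}, so $\tau_r^{ES}(\varphi)=\tau_r(\varphi)$. This is the criterion of \cite{MOR}.

For $r=4$ and $\omega=d^2\tau$, formula \eqref{tau-ES} reads
\[
\tau_4^{ES}-\tau_4=J(d^*d^*\omega)+\sum_{i,j}\Big(R\big(\tau,(\nabla_{e_j}\omega)(e_i,e_j)\big)+R\big(\nabla_{e_j}\tau,\omega(e_i,e_j)\big)\Big)d\varphi(e_i).
\]
In the notation of \cite[Section 3]{BMOR}, the first term is $-\frac12J\Omega_0$ and the sum is $-\xi_1-d^*\Omega_1$, in agreement with the formula found there.
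\end{remark}

In \cite[Section 4]{BMOR} the two notions are separated for $r=4$ by local solutions of ordinary differential equations. The next result separates them on compact hypersurfaces, in every order in which the functionals differ.

\begin{theorem}\label{separate}
For each $r\geq4$ there are a Riemannian metric on the $4$-sphere and an isometric embedding of the unit sphere $\s^3$ which is $ES-r$-harmonic but not $r$-harmonic. For another metric there is one which is $r$-harmonic but not $ES-r$-harmonic.
\end{theorem}

\begin{proof}
Let $\xi$ be the unit Hopf field of $\s^3$ and $\theta$ its dual form. Let $\mathcal W$ be the plane of endomorphism fields spanned by $I$ and $A_1=\theta\otimes\xi-\frac13I$. For $A,C\in\mathcal W$ consider, on $\s^3\times(-\delta,\delta)$, the metric
\[
d\rho^2+g(S_\rho\,\cdot,S_\rho\,\cdot),\qquad S_\rho=I-\rho A-\tfrac12\rho^2C.
\]
Its germ along $M=\{\rho=0\}$ extends to the $4$-sphere. The shape operator of $M$ for the normal $\eta=\partial_\rho$ is $A$, and $R(X,\eta)\eta=CX$ along $M$. By the Gauss and Codazzi equations, the other components of $R$ along $M$ depend only on $A$.

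The group generated by $U(2)$ and complex conjugation acts on the collar by isometries. It is transitive on $M$ and preserves no nonzero tangent field. Hence $\oD\eta=|A|^2\eta$, and $\tau_r^{ES}$, $\tau_r$ are constant multiples of $\eta$. It is therefore enough to consider the variation field $V=\eta$.

We have $\tau=(\trace A)\eta$, and the connection on $TM\oplus\R\eta$ is
\[
\nabla_X\eta=-AX,\qquad\nabla_XY=\nabla^M_XY+\langle AX,Y\rangle\eta.
\]
So $D=D_A$ depends only on $A$, and the two energies of $M$ are the polynomials
\[
f(A)=\tfrac12(\trace A)^2\int_M|D_A^k\eta|^2\,dV,\qquad f_0(A)=\tfrac12\Vol(M)(\trace A)^2|A|^{2k}.
\]
The part of $-J\eta$ which involves $C$ is $(\trace C)\eta$. The part of $R(\eta,X)$ which involves $C$ sends $\eta$ to $-CX$ and $Y$ to $\langle CX,Y\rangle\eta$. These are the derivatives of $\tau$ and $\nabla_X$ with respect to $A$ in the direction $C$. By \eqref{variation} and its analogue for $E_r$, the two first variations thus have the form
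\[
c(A)+df_A(C),\qquad c_0(A)+(df_0)_A(C).
\]
If $df\wedge df_0\neq0$ at $A$, we can give them any pair of values by choosing $C$.

It remains to find such an $A$. Write $A=xI+yA_1$. Since $D_A\eta=-A$, viewed as a $1$-form, and $D_0I=0$, the linear part of $D_A^k\eta$ is $-yD_0^{k-1}A_1$; here we use $k\geq2$. For horizontal $X,Y$ we have $dA_1(X,Y)=d\theta(X,Y)\xi$, so $D_0A_1\neq0$. By self-adjointness $D_0^{k-1}A_1\neq0$. The term of lowest degree in $f$ is therefore a positive multiple of $x^2y^2$. The polynomial $f_0$ is homogeneous and is not constant on the hyperbola $xy=1$, so $d(x^2y^2)\wedge df_0\not\equiv0$. Hence $df\wedge df_0\not\equiv0$.
\end{proof}

\section{Critical points of large order in arbitrary targets}\label{large}

In this section $M$ and $N$ are compact. We write $(v,w)$ for the mean value of $\langle v,w\rangle$ on $M$, and $\|v\|^2=(v,v)$. For a map $v$ into a vector space we set $v_i=dv(e_i)$. Let $\lambda$ be the first positive eigenvalue of $\Delta$, let $\cE$ be its eigenspace, and put $\cE_p=\cE\otimes T_pN$ for $p\in N$. Define
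\[
\cK(p,x)=\frac1\lambda\Big(\sum_iR_p(x,x_i)x_i,\,x\Big),\qquad x\in\cE_p.
\]
Let $\kappa$ be the maximum of $\cK$ on the compact manifold $\Sigma=\{(p,x):\|x\|=1\}$, and let $\cM\subset\Sigma$ be the set where it is attained.

\begin{definition}
A sequence of smooth maps $\varphi_r:M\to N$, with $r\to\infty$, is \emph{small} if
\[
\varphi_r=\exp_{p_r}\big(u_r/\sqrt r\big)\qquad\text{and}\qquad E_r(\varphi_r)=O(\lambda^r/r),
\]
where the maps $u_r:M\to T_{p_r}N$ have mean zero and are bounded in every $C^j$ norm.
\end{definition}

The hyperspheres of Theorem~\ref{old}, parametrized by the unit sphere, form such a sequence.

\begin{theorem}\label{main-large}
\begin{itemize}
\item[(i)] Assume that $\dim\cE\geq2$ and that some tangent plane of $N$ has positive curvature. Then $\kappa>0$, and for every sufficiently large $r$ there is a smooth proper $r$-harmonic map $\varphi_r:M\to N$. These maps form a small sequence, all limit points of $(p_r,\sqrt\kappa\,u_r)$ lie in $\cM$, and
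\[
E_r(\varphi_r)=\big(1+o(1)\big)\frac{\Vol(M)\,\lambda^r}{2e\,\kappa\,r}.
\]
\item[(ii)] If one of the two assumptions fails, then in every small sequence of $r$-harmonic maps all but finitely many maps are constant.
\end{itemize}
\end{theorem}

We shall use a Lyapunov-Schmidt reduction, in the spirit of Ye's construction of small spheres of constant mean curvature \cite{Ye}. The difficulty here is that the order $2r$ of the equation tends to infinity. We overcome it by a Legendre transform in the high frequencies of $\tau$, which turns large powers of $\oD$ into large powers of its inverse. The resulting functionals converge on a fixed Sobolev space.

\subsection{A dual functional}

Fix an even integer $s>m/2$, and define the norms of the Sobolev spaces $H^j$ through the spectral decomposition of $\Delta$. The maps of mean zero in $H^{s+2}(M,T_pN)$ split orthogonally as $\cE_p\oplus Y_p$, and we write $u=x+w$ accordingly. Let $Z_p\subset H^{-s}(M,T_pN)$ be the annihilator of the constants and of $\cE_p$. These spaces form bundles over $N$, which we trivialize by local orthonormal frames. By the inverse function theorem, $(p,U)\mapsto\exp_pU$, with $U\in\cE_p\oplus Y_p$ small, parametrizes a neighbourhood of the constant maps in $H^{s+2}(M,N)$.

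For $\varphi=\exp_pU$ we identify $\varphi^{-1}TN$ with $M\times T_pN$ by parallel transport along the geodesics from $p$. In this gauge
\[
\nabla_{e_i}v=v_i+\tfrac12R_p(U,U_i)v+O(|U|^2|dU||v|),
\]
and $\tau+\Delta U$ vanishes to third order in $U$. The lower order coefficients of $L=\oD/\lambda$ belong to the algebra $H^s$. Thus $L:H^{j+2}\to H^j$ depends smoothly on $(p,U)$ for $|j|\leq s$, and $L$ is self-adjoint on $L^2$. Set
\[
\eps=k^{-1/2},\qquad U=\eps u,\qquad T=-\frac{\tau}{\eps\lambda},\qquad L_0=\frac\Delta\lambda.
\]
Taylor's formula gives
\begin{equation}\label{expansion}
L=L_0+\eps^2\mathcal B(p,u)+O(\eps^3),\qquad T=L_0u+O(\eps^2)\quad\text{in }H^s.
\end{equation}
Here and below, such estimates are uniform for bounded $u$ and also hold for each derivative in $(p,u)$. We denote by $B(p,u)$ the compression of $\mathcal B(p,u)$ to $\cE_p$. Expanding $(\nabla v,\nabla v')$ we find
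\[
(B(p,u)v,v')=\frac1{2\lambda\Vol(M)}\int_M\sum_i\big(\langle R_p(u,u_i)v,v'_i\rangle+\langle R_p(u,u_i)v',v_i\rangle\big)\,dV.
\]
The symmetries of $R$ then yield, for $x,v\in\cE_p$,
\begin{equation}\label{BK}
(B(p,x)x,x)=-\cK(p,x),\qquad\partial_x\cK(p,x)[v]=-4(B(p,x)x,v).
\end{equation}

Choose $\beta>1$ such that $L_0$ has no eigenvalue in $(1,\beta]$. For small $U$, let $P^0$ and $P^1$ be the spectral projections of $L$ for the eigenvalues near $0$ and near $1$, and put
\[
\Pi=1-P^0-P^1,\qquad Q=(L+P^0)^{-1}\Pi.
\]
By the resolvent formula, $P^0$, $P^1$ and $Q$ are smooth functions of $(p,U)$ with values in the bounded operators $H^j\to H^{j+2}$, for $|j|\leq s$. By continuity, $Q$ has norm at most $1/\beta$ on each of these $H^j$. In the product $Q^k$ we use $s$ factors to pass from $H^{-s}$ to $H^s$. The Leibniz rule then shows that the derivatives of order $l$ in $(p,u)$ satisfy
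\begin{equation}\label{Qk}
\|\partial^lQ^k\|_{H^{-s}\to H^s}\leq C_l\,k^l\beta^{-k}.
\end{equation}
For $z\in Z_p$ we define
\[
\cF_k(p,u,z)=\tfrac12\big(L^k(P^0+P^1)T,T\big)+(\Pi T,z)-\tfrac12(Q^kz,z).
\]

\begin{lemma}\label{limit}
On bounded sets, $\cF_k$ converges in $C^3$ to
\[
\cF_\infty(p,x+w,z)=\tfrac12\big(e^{B(p,x+w)}x,x\big)+(L_0w,z).
\]
\end{lemma}

\begin{proof}
The last term of $\cF_k$ tends to zero by \eqref{Qk}, and $\Pi T\to L_0w$ by \eqref{expansion}. Since $LP^0=O(\eps^2)$, we have $L^kP^0=(LP^0)^k\to0$. The projection $P^1$ differs by $O(\eps^2)$ from the projection onto $\cE_p=\ker(L_0-1)$. Hence
\[
(L-1)P^1=P^1(L-1)P^1=k^{-1}B_k,\qquad B_k=B(p,u)+O(\eps),
\]
where $B$ is extended by zero on $\cE_p^\perp$. Thus $L^kP^1=(1+B_k/k)^kP^1$. In a Banach algebra $(1+X/k)^k\to e^X$, with all derivatives, uniformly for bounded $X$. As $P^1T\to x$, the lemma follows.
\end{proof}

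\begin{lemma}\label{dual}
Let $u$ range in a bounded set and let $k$ be large. Then $\varphi=\exp_p(\eps u)$ is a smooth $r$-harmonic map if and only if $(p,u,z)$ is a critical point of $\cF_k$ for some $z$. In that case
\begin{equation}\label{Legendre}
\Pi T=Q^kz\qquad\text{and}\qquad E_r(\varphi)=\Vol(M)\,\lambda^rk^{-1}\cF_k(p,u,z).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\Pi$ is close to the projection onto $Z_p$, so it maps $Z_p$ isomorphically onto $\Pi H^{-s}$. Therefore $\partial_z\cF_k=0$ is equivalent to $\Pi T=Q^kz$. If $\varphi$ is smooth, this equation has exactly one solution, determined by $\Pi z=L^k\Pi T$.

Conversely, assume that $\Pi T=Q^kz$. The sections $T_j=L^j(P^0+P^1)T+Q^{k-j}z$, for $0\leq j\leq k-s$, lie in $H^s$ and satisfy $T_0=T$ and $LT_j=T_{j+1}$. Suppose that $u\in H^{\sigma+2}$ and $T_0,\dots,T_l\in H^\sigma$, with $\sigma\geq s$ and $l\geq1$. The operator $L-L_0$ has order one and coefficients in $H^\sigma$. Two applications of elliptic regularity thus give $T_0,\dots,T_{l-1}\in H^{\sigma+2}$. Two more, applied to the semilinear equation which defines $\tau$, give $u\in H^{\sigma+4}$. After $k-s$ such steps we reach $u\in H^{2k-s+2}$, which is contained in $H^{r+s}$ when $k\geq2s$.

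For every map of class $H^{r+s}$ and every $z$, completing the square gives
\[
\frac{k\,E_r(\varphi)}{\Vol(M)\lambda^r}-\cF_k=\tfrac12\|L^{k/2}T\|^2-\cF_k=\tfrac12\big\|L^{k/2}\Pi T-Q^{k/2}z\big\|^2.
\]
The left side is differentiable in $(p,u)$. The right side is nonnegative, and vanishes when $\Pi T=Q^kz$. At such a point the two functionals on the left therefore have the same value and the same first variation. Since $H^{r+s}$ is dense in $H^{s+2}$, only the smoothness of a critical point $\varphi\in H^{r+s}$ of $E_r$ remains to be proved.

In coordinates on $N$, the integrand of $E_r$ is $\frac12h(\varphi)(\Lambda\varphi+b,\Lambda\varphi+b)$. Here $\Lambda$ is linear of order $r$, $\Lambda^*\Lambda=\Delta^r$, and $b$ depends on the $(r-1)$-jet of $\varphi$. Using variation fields $h(\varphi)^{-1}W$, we see that locally
\[
\Delta^r\varphi=\sum_{|\gamma|\leq r-1}\partial^\gamma c_\gamma
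\]
in the sense of distributions, where the $c_\gamma$ are smooth functions of the $r$-jet of $\varphi$. If $\varphi\in H^\sigma$ with $\sigma\geq r+s$, the right side is locally in $H^{\sigma-2r+1}$, so $\varphi\in H^{\sigma+1}$. Hence $\varphi$ is smooth.
\end{proof}

\subsection{Proof of Theorem~\ref{main-large}}

We divide the argument into four steps.

\smallskip
\textbf{Step 1: the sign of $\kappa$.} If $\dim\cE=1$, then $x\wedge x_i=0$ and $\cK=0$. If $N$ has no plane of positive curvature, then $\cK\leq0$. Otherwise take independent $f_1,f_2\in\cE$ and orthonormal vectors $X_1,X_2$ spanning a plane of curvature $K>0$. Then
\[
\cK(p,f_1X_1+f_2X_2)=K\lambda^{-1}\|f_1df_2-f_2df_1\|^2.
\]
If this were zero, some eigenfunction $f_2-cf_1$ would vanish on an open set, contradicting unique continuation. Thus $\kappa>0$ exactly under the assumptions of (i).

\smallskip
\textbf{Step 2: reduction to finite dimensions.} Let $(p,x)$ vary in a compact set $\{\|x\|\leq C\}$. The pairing $(L_0w,z)$ identifies $Z_p$ with the dual of $Y_p$. So the equations $\partial_w\cF_\infty=\partial_z\cF_\infty=0$ have a unique solution $w=0$, $z=z_\infty(p,x)$. The Hessian in $(w,z)$ at this point has the invertible form
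\[
\begin{pmatrix}*&L_0\\L_0&0\end{pmatrix}.
\]
By Lemma~\ref{limit} and the implicit function theorem, for large $k$ the equations $\partial_w\cF_k=\partial_z\cF_k=0$ have a unique solution $(w_k,z_k)(p,x)$ in a fixed neighbourhood of $(0,z_\infty)$, and it converges to $(0,z_\infty)$ in $C^2$. Consequently
\[
F_k(p,x)=\cF_k(p,x+w_k,z_k)\ \longrightarrow\ F(p,x)=\tfrac12\big(e^{B(p,x)}x,x\big)\quad\text{in }C^2.
\]
The critical points of $F_k$ correspond to those of $\cF_k$ in this neighbourhood.

\smallskip
\textbf{Step 3: proof of (i).} For $(p,\xi)\in\Sigma$ and $t>0$, set
\[
f(p,\xi,t)=2F(p,\sqrt t\,\xi)=t\big(e^{tB(p,\xi)}\xi,\xi\big),
\]
and define $f_k$ from $F_k$ in the same way. Jensen's inequality and \eqref{BK} give
\begin{equation}\label{Jensen}
f(p,\xi,t)\geq t\,e^{-t\cK(p,\xi)}.
\end{equation}
On $\cM$, the Lagrange multiplier rule and \eqref{BK} give $B(p,\xi)\xi=-\kappa\xi$, so there $f=te^{-\kappa t}$.

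Let $I=[\frac1{2\kappa},\frac3{2\kappa}]$. Over $\cM$ we have $\partial_t^2f<0$ on $I$, while $\partial_tf$ is positive at the left end of $I$ and negative at the right end. These strict inequalities persist over the closure of an open neighbourhood $\mathcal U$ of $\cM$ in $\Sigma$, and they hold there for $f_k$ when $k$ is large. So $f_k(p,\xi,\cdot)$ has a unique maximum point $t_k(p,\xi)$ in $I$, which is interior and depends differentiably on $(p,\xi)\in\mathcal U$.

The functions $\psi_k=\max_{t\in I}f_k$ converge uniformly on $\overline{\mathcal U}$ to $\psi=\max_{t\in I}f$. Taking $t=1/\kappa$ in \eqref{Jensen}, we get
\[
\psi\geq\kappa^{-1}e^{-\cK/\kappa}\geq\frac1{e\kappa},
\]
and $\psi=1/(e\kappa)$ precisely on $\cM$. Hence the minimum points $(p_k,\xi_k)$ of $\psi_k$ on $\overline{\mathcal U}$ approach $\cM$. For large $k$ they lie in $\mathcal U$, so $(p_k,\sqrt{t_k}\,\xi_k)$ is a critical point of $F_k$. Along these points $t_k\to1/\kappa$ and $F_k\to1/(2e\kappa)$.

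Lemma~\ref{dual} now provides smooth $r$-harmonic maps with the stated energy. They are proper because this energy is positive. Their rescalings approach $\kappa^{-1/2}\cM$ in $H^{s+2}$, and replacing $\sqrt k$ by $\sqrt r$ does not affect this. Since $s$ can be arbitrarily large, a diagonal choice gives a sequence for which this holds in every $C^j$.

\smallskip
\textbf{Step 4: proof of (ii).} Take a small sequence of $r$-harmonic maps, and let $(p,u,z)$ be the corresponding critical points of $\cF_k$. The energy bound and \eqref{Legendre} give $\|Q^{k/2}z\|\leq C$.

We first show that $z$ is bounded in $H^{-s}$. Since $\partial_w(\Pi T)\to L_0$, the equation $\partial_w\cF_k=0$ implies
\[
\|z\|_{H^{-s}}\leq C+C\sup\sum_{a+b=k-1}\big|(\dot QQ^az,Q^bz)\big|,
\]
where the supremum is over the derivatives $\dot Q$ of $Q$ in unit directions of $Y_p$. By symmetry it suffices to consider the terms with $a\leq b$. If $a\geq k/4$, then
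\[
\|\dot QQ^az\|_{H^s}\leq C\beta^{-k/4}\|z\|_{H^{-s}},\qquad\|Q^bz\|_{H^{-2}}\leq C\|Q^{b+1}z\|\leq C.
\]
If $a<k/4$, then $b\geq3k/4-1$, so
\[
\|\dot QQ^az\|_{H^{-s}}\leq C\|z\|_{H^{-s}},\qquad\|Q^bz\|_{H^s}\leq C\beta^{-k/4}.
\]
Thus $\|z\|_{H^{-s}}\leq C+Ck\beta^{-k/4}\|z\|_{H^{-s}}$, which proves the bound.

By Lemma~\ref{limit}, $d\cF_\infty\to0$ along the sequence. Hence $w\to0$ and $z-z_\infty(p,x)\to0$. By Step 2, $(p,x)$ is a critical point of $F_k$ for large $k$. The inequality $(1+y)e^y\geq1+2y$ holds for all real $y$, and $\cK\leq0$ by Step 1. Therefore
\[
\partial_xF(p,x)[x]=\big((1+B)e^Bx,x\big)\geq\|x\|^2-2\cK(p,x)\geq\|x\|^2.
\]
The point $(p,0,0)$ is critical for $\cF_k$, so $w_k(p,0)=0$ and $\partial_xF_k(p,0)=0$. The $C^2$ convergence then gives $\partial_xF_k(p,x)[x]\geq\frac12\|x\|^2$ for large $k$. It follows that $x=0$ and $w=0$, so the map is constant. \qed

\subsection{Some geometric consequences}

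The hypothesis $\dim\cE\geq2$ holds for every compact homogeneous $M$. Indeed, a connected transitive group of isometries would fix a simple eigenfunction, which would then be constant. For example, for any $m\geq1$ and $n\geq2$ there are proper $r$-harmonic maps $\s^m\to\s^n$ for all large $r$. For spherical domains we can say more.

\begin{corollary}\label{embedded}
Let $N$ be compact and suppose that the maximum $K_{\max}$ of its sectional curvature is positive.
\begin{itemize}
\item[(a)] For all large $r$ there is a proper $ES-r$-harmonic embedding $\s^1\to N$. It is asymptotic to a round circle of radius $(rK_{\max})^{-1/2}$ in a plane of maximal curvature.
\item[(b)] Suppose that, on some $(m+1)$-dimensional subspace of a tangent space, the average sectional curvature exceeds $(1-m^{-2})K_{\max}$. Then for all large $r$ there is a proper $r$-harmonic embedding $\s^m\to N$.
\end{itemize}
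\end{corollary}

\begin{proof}
For $M=\s^m$ we have $\lambda=m$, and $\cE_p$ consists of the linear maps $\R^{m+1}\to T_pN$. After a rotation of $\R^{m+1}$, a unit element is $x(y)=\sum_a\sqrt{(m+1)c_a}\,y_aX_a$. Here the $X_a$ are orthonormal, $c_a>0$, $\sum c_a=1$, and the number of terms is the rank of $x$. Averaging over $\s^m$ gives
\[
\cK(p,x)=\frac{m+1}m\sum_{a\neq b}c_ac_b\,K(X_a,X_b).
\]
If the rank is at most $m$, this is at most $(1-m^{-2})K_{\max}$. If all $c_a$ equal $1/(m+1)$, it is the average sectional curvature of the image. Under the hypothesis of (b) every element of $\cM$ is therefore injective, and the maps of Theorem~\ref{main-large} are embeddings for large $r$. For $m=1$ we have $\cK=4c_1c_2K(X_1,X_2)$, so $\kappa=K_{\max}$ and $\cM$ consists of unit circles in planes of maximal curvature. Since $E_r^{ES}=E_r$ for curves, (a) follows.
\end{proof}

In higher dimensions the Eells-Sampson energy imposes a further condition on the limit.

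\begin{proposition}\label{obstruction}
Let $m\geq4$ and let $\varphi_r=\exp_{p_r}(u_r/\sqrt r):\s^m\to N$ be smooth maps such that $(p_r,u_r)$ converges smoothly to $(p,x)$, with $x\in\cE_p$. If $E_r^{ES}(\varphi_r)=O(m^r)$, then $R_p(x_i,x_j)x=0$ for all $i,j$.
\end{proposition}

\begin{proof}
We keep the gauge and the notation of \eqref{expansion}. On forms of even degree, $\mathcal L=D^2/m$ equals $\mathcal L_0+O(\eps^2)$, where $m\mathcal L_0$ is the Hodge Laplacian. Choose $\beta>1$ such that $\mathcal L_0$ has no eigenvalue in $(1,\beta]$. Let $P$ and $P_0$ be the spectral projections of $\mathcal L$ and $\mathcal L_0$ for $[0,\beta]$, so that $P=P_0+O(\eps^2)$.

Put $\zeta=\eps^{-2}(\mathcal L-1)T$. The energy bound says that $\|\mathcal L^{k/2}T\|=O(\sqrt k)$, so $(1-P)\zeta\to0$ in $L^2$. Also, $P_0(\mathcal L_0-1)\mathcal L_0$ vanishes on functions, so $P\zeta$ is bounded. Hence $(1-P_0)\zeta\to0$. By the Weitzenb\"ock formula, the eigenvalues of the Hodge Laplacian on $2$-forms of $\s^m$ exceed $2(m-2)\geq m$, so $P_0$ vanishes on $2$-forms. The part of degree two of $\zeta$ therefore tends to zero. But this part is $\eps^{-2}m^{-1}d^2T$, whose components tend to $m^{-1}R_p(x_i,x_j)x$.
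\end{proof}

For $M=\s^4$ and $N=\s^2$, each element of $\cM$ is a linear map of rank two, and it violates this condition. Thus Theorem~\ref{main-large}(i) becomes false if $E_r$ is replaced by $E_r^{ES}$.

\section{Closed curves in negative curvature}\label{negative}

Jiang \cite{Jiang} proved that a biharmonic map from a compact manifold to a manifold of nonpositive curvature is harmonic. For space form targets there are results in the same direction in higher orders, see \cite{Maeta,MOR}. The statement for all $r$ and all nonpositively curved targets appears in the early preprint \cite[Theorem 4.2]{Maeta0}. We show that it fails for the critical points of $E_r$ as soon as $r\geq3$, even among isometric embeddings.

\begin{theorem}
Let $r\geq3$. Every compact orientable hyperbolic $3$-manifold carries a metric of negative sectional curvature which admits an embedded closed unit speed curve that is proper $ES-r$-harmonic, or equivalently proper $r$-harmonic.
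\end{theorem}

\begin{proof}
A shortest closed geodesic is simple, and its punctured tubular neighbourhood is $\mathbb T^2\times(0,\rho_1)$ with the metric
\[
d\rho^2+g_\rho,\qquad g_\rho=\cosh^2\!\rho\,ds^2+\sinh^2\!\rho\,d\theta^2.
\]
Fix $\rho_0\in(0,\rho_1)$. Let $\gamma$ be a simple closed unit speed geodesic of the flat torus $\rho=\rho_0$ which is tangent to neither $\partial_s$ nor $\partial_\theta$. Complete $X_1=\dot\gamma$ and $X_2=-\partial_\rho$ to an orthonormal frame along $\gamma$. The torus has the distinct constant principal curvatures $\tanh\rho_0$ and $\coth\rho_0$, so
\[
\nabla_{\dot\gamma}X_1=\kappa_1X_2,\qquad\nabla_{\dot\gamma}X_2=-\kappa_1X_1+\kappa_2X_3,\qquad\nabla_{\dot\gamma}X_3=-\kappa_2X_2
\]
with nonzero constants $\kappa_1,\kappa_2$. Hence $\tau=\kappa_1X_2$ and $\oD\tau=\mu\tau$, where $\mu=\kappa_1^2+\kappa_2^2$.

We shall change the family $g_\rho$ of translation invariant metrics, keeping $g_{\rho_0}$ and $g'_{\rho_0}$, and hence the formulas above. For any such family, the Codazzi equation gives $\langle R(X,Y)Z,\partial_\rho\rangle=0$ for $X,Y,Z$ tangent to the tori. The curvature of the planes tangent to the tori depends only on $g_\rho$ and $g'_\rho$. The remaining components form the symmetric tensor
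\[
b_\rho=\langle R(\partial_\rho,\cdot)\,\cdot,\partial_\rho\rangle=-\tfrac12g_\rho''+\tfrac14g_\rho'g_\rho^{-1}g_\rho'.
\]
The sectional curvature is negative provided that it is negative on the tori and $b_\rho$ is negative definite. Formula \eqref{tau-r} gives
\[
\tau_r(\gamma)=\kappa_1\mu^{k-1}\big(\mu^2-b_{\rho_0}(W,X_1)\big)X_2,\qquad W=(\mu+k\kappa_1^2)X_1-k\kappa_1\kappa_2X_3.
\]
Since $k\geq1$, the vectors $W$ and $X_1$ are independent. So there is a negative definite, translation invariant form $b^*$ with $b^*(W,X_1)=\mu^2$.

Let $b^0$ be the value of $b_{\rho_0}$ for the hyperbolic metric. Given $\delta>0$, take a smooth function $0\leq\chi\leq1$, equal to $1$ near $\rho_0$ and supported in $|\rho-\rho_0|<\delta$, such that
\[
|(\rho-\rho_0)\chi'|+|(\rho-\rho_0)^2\chi''|\leq\delta.
\]
The usual logarithmic cut-off, a slowly varying function of $\log|\rho-\rho_0|$, has these properties. Replace $g_\rho$ by $g_\rho+\chi(\rho)(\rho-\rho_0)^2(b^0-b^*)$. This changes $g_\rho$ and $g'_\rho$ by $O(\delta)$, and not at all at $\rho_0$. On the support of $\chi$ the new tensor is
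\[
b_\rho=(1-\chi)b^0+\chi b^*+O(\delta),\qquad b_{\rho_0}=b^*.
\]
For small $\delta$ the new metric therefore has negative sectional curvature, and $\tau_r(\gamma)=0$ while $\tau\neq0$.
\end{proof}

\end{document}
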